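\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The number of centralizer clones on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we count the closed sets of the Galois connection defined by commutation of
operations on a $k$-element set. These sets are the centralizer clones, and Burris and Willard
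proved in 1987 that their number $N(k)$ is finite. We show that
$k-O(\log k)\le\log_2\log_2N(k)\le O(k\log k)$, so that $N(k)=2^{2^{k^{1+o(1)}}}$.
For the number $M(k)$ of endomorphism monoids of algebras on the same set, we obtain the
asymptotic formula $\log_2\log_2M(k)=k+O(\log k)$. The upper bound for clones rests on a local
criterion: two operations of any arities commute as soon as they commute on all matrices with at
most $11k+8$ distinct rows and on all matrices with at most $11k+8$ distinct columns.

\medskip\noindent
\textbf{Key-words}: Commuting operations, centralizer clones, primitive positive clones,
centralizing monoids, Galois connections
\end{abstract}

\section{Introduction}

Two operations on a set commute if applying one to the rows of a matrix and the other to its
columns gives the same value in either order. The operations that commute with every member of a
given family form a centralizer clone. Equivalently, a centralizer clone consists of all
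homomorphisms from the finite powers of an algebra to the algebra itself. Its unary part is the
endomorphism monoid of the algebra, also called a centralizing monoid. On a finite set,
centralizer clones coincide with the sets of operations closed under primitive positive
definitions (\citealp{K79}), and they are also known as primitive positive clones or
parametrically closed classes.

How many centralizer clones are there on a set with $k$ elements? Write $N(k)$ for this number.
There is a continuum of ordinary clones once $k\ge3$ (\citealp{JM59}). In contrast, $N(2)=25$
(\citealp{K79}; see also \citealp{H08}), and Danil'chenko's classification gives
$N(3)=2986$.\footnote{See \citet{D77}, and \citet{B20a} for an account of the sources of this
classification.} Danil'chenko asked whether $N(k)$ is always finite, and \citet{BW87} proved that
it is. Their theorem leaves open how fast $N(k)$ grows. It comes with a bound on the arity of
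generators, and counting sets of generators bounds $N(k)$ by a tower of four exponentials over
$k^4$. We are not aware of any earlier determination of even the height of the correct tower.
For the number $M(k)$ of centralizing monoids, the counts that we know of concern small sets.
\citet{MR13} found $M(3)=192$, and \citet{B20b} enumerated the centralizing monoids on four
elements that arise from majority operations.

Our goal is to determine the growth of both sequences. The difficulty with clones is that
commutation involves operations of unbounded arity on both sides. Our first result, in
Section~\ref{sec:local}, addresses this. If two operations fail to commute, then they still fail
to commute after the variables of \emph{one} of them are identified so that at most $11k+8$
remain. This bound is optimal up to a constant factor.

In Section~\ref{sec:clones}, we deduce that
\[
k-O(\log k)\le\log_2\log_2N(k)\le O(k\log k).
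\]
Thus $N(k)$ is doubly exponential, with top exponent $k^{1+o(1)}$. A factor of order $\log k$
remains between the two sides, and we do not remove it.

For monoids there is no such factor. We show in Section~\ref{sec:monoids} that
$\log_2\log_2M(k)=k+O(\log k)$. The corresponding quantity for arbitrary transformation monoids
is asymptotic to $k\log_2k$, so almost no transformation monoid is the endomorphism monoid of an
algebra on the same set.

Section~\ref{sec:disc} discusses some consequences and the remaining gap. The proofs of the
three theorems are in Appendices~\ref{app:local}--\ref{app:monoids}. They are elementary and
self-contained.

\section{The setting}

Let $A=\{0,1,\dots,k-1\}$ with $k\ge2$, and write $[n]=\{1,\dots,n\}$. All logarithms are in
base $2$. For $n\ge1$, let $\Op^{(n)}$ be the set of maps $A^n\to A$, and let
$\Op=\bigcup_{n\ge1}\Op^{(n)}$. The kernel of $f\in\Op^{(n)}$ is the equivalence relation
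$\ker f=\{(a,b):f(a)=f(b)\}$ on $A^n$. For $F\subseteq\Op$, we denote by $(A;F)^r$ the algebra on
$A^r$ in which the members of $F$ act coordinatewise.

Take $f\in\Op^{(n)}$, $g\in\Op^{(m)}$ and a matrix $X\in A^{n\times m}$ with rows $X_{i\bullet}$
and columns $X_{\bullet j}$. We define
\[
L(X)=f\big(g(X_{1\bullet}),\dots,g(X_{n\bullet})\big)
\quad\text{and}\quad
R(X)=g\big(f(X_{\bullet1}),\dots,f(X_{\bullet m})\big).
\]
Note that $L$ depends only on the $g$-values of the rows, and $R$ only on the $f$-values of the
columns.

\begin{definition}
\begin{enumerate}[(i)]
\item The operations $f$ and $g$ \emph{commute on} $X$ if $L(X)=R(X)$. Otherwise $X$ is a
\emph{violation}. They \emph{commute} if there is no violation.
\item The \emph{centralizer} $F^*$ of $F\subseteq\Op$ is the set of operations that commute with
each element of $F$. A \emph{centralizer clone} is a set of the form $F^*$, and a
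\emph{centralizing monoid} is a set of the form $F^*\cap\Op^{(1)}$.
\item An \emph{$r$-ary minor} of $f\in\Op^{(n)}$ is an operation
$f_\tau(x_1,\dots,x_r)=f(x_{\tau(1)},\dots,x_{\tau(n)})$, where $\tau:[n]\to[r]$ is any map.
\end{enumerate}
\end{definition}

The numbers of centralizer clones and of centralizing monoids on $A$ are $N(k)$ and $M(k)$,
respectively. Clearly $M(k)\le N(k)$.

\begin{remark}\label{rem:minor}
For $\tau:[n]\to[r]$, $\sigma:[m]\to[s]$ and $Y\in A^{r\times s}$, let $Y^{\tau,\sigma}$ be the
$n\times m$ matrix with entries $Y_{\tau(i)\sigma(j)}$. By definition, $f_\tau$ and $g_\sigma$
commute on $Y$ if and only if $f$ and $g$ commute on $Y^{\tau,\sigma}$. Hence commutation passes
to minors. Moreover, $g$ commutes with all $r$-ary minors of $f$ if and only if $f$ and $g$
commute on all matrices with at most $r$ distinct rows. The symmetric statement holds for
columns.
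\end{remark}

\section{Local commutation}\label{sec:local}

Throughout the paper, we set
\[
\ell=11k+8.
\]

\begin{theorem}\label{th:local}
Two operations on $A$ commute if and only if they commute on every matrix with at most $\ell$
distinct rows and on every matrix with at most $\ell$ distinct columns.
\end{theorem}

By Remark~\ref{rem:minor}, the theorem says that $f$ and $g$ commute as soon as each of them
commutes with the $\ell$-ary minors of the other. It may be compared with the conjecture of
\citet{BW87} that, for $k\ge3$, every centralizer clone is the double centralizer of its $k$-ary
part. Theorem~\ref{th:local} gives no arity bound of that one-sided kind, because it does not say
which of the two operations can be replaced by a minor. The two-sided statement is nevertheless
enough for counting.

The next example shows that $\ell$ has to grow linearly in $k$.

\begin{example}\label{ex:linear}
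Let $k\ge3$, and let $\pi$ and $\rho$ be permutations of $A$ with $\pi(\rho(a))\ne\rho(\pi(a))$
for some $a\in A$. Define $f,g\in\Op^{(k)}$ by $f(x)=\pi(x_1)$ and $g(x)=\rho(x_1)$ if
$x_1,\dots,x_k$ are pairwise distinct, and $f(x)=g(x)=0$ otherwise. If $X$ has two equal rows or
two equal columns, then $L(X)=R(X)=0$. If $X$ is a Latin square with $X_{11}=a$, then
$L(X)=\pi(\rho(a))$ and $R(X)=\rho(\pi(a))$. Hence $\ell$ cannot be replaced by $k-1$ in
Theorem~\ref{th:local}.
\end{example}

The proof of Theorem~\ref{th:local} is a confluence argument in the spirit of \citet{N42}. From a
least violation, we construct one decreasing modification that preserves $R$ and another that
preserves $L$. If the matrix is large in both directions, the two can be chosen so that neither
disturbs the other, and this forces $L=R$.

\section{Centralizer clones}\label{sec:clones}

We now state the main result. Write
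\[
b(k)=\binom{k-1}{\lfloor(k-1)/2\rfloor}\ge\frac{2^{k-1}}{k}
\quad\text{and}\quad
B(k)=3k^{4\ell}=3k^{44k+32}.
\]

\begin{theorem}\label{th:clones}
For $k\ge3$,
\[
2^{b(k)}\le N(k)\le2^{B(k)}.
\]
In particular, $\log\log N(k)=k^{1+o(1)}$. Moreover, every $F\subseteq\Op$ has a subset $F_0$
with $|F_0|\le B(k)$ and $F_0^*=F^*$.
\end{theorem}

The closest earlier result is that of \citet{BW87}. In the form recalled by \citet{B20a}, it
implies that every centralizer clone is the centralizer of a set of $d$-ary operations, where
$d=4+k^{k^4-k^3+k^2}$. Counting such sets gives $\log\log N(k)\le k^d\log k$. Burris and Willard
also announced that $d=k^k$ suffices, and their conjecture amounts to $d=k$. Even with the
conjectured value, this count gives only $\log\log N(k)\le k^k\log k$, whereas
Theorem~\ref{th:clones} gives $O(k\log k)$ unconditionally.

The idea of controlling homomorphisms through the congruences of finite powers is due to
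\citet{BW87}, and we use it too. Two further ingredients lead to the nearly linear exponent.
The first is Theorem~\ref{th:local}, which confines attention to the power $A^\ell$. The second
is that commutation of $r$-ary operations is an orthogonality relation in a space of dimension
$2k^r$, although it is defined by $k^{r^2}$ equations.

The lower bound comes from the following example. Operations that vanish outside a few tuples are
a familiar source of examples in this subject; see \citet{S00}.

\begin{example}\label{ex:lower}
Let $k\ge3$ and $h=\lfloor(k-1)/2\rfloor$, so that $1\le h<k-1$. For each $h$-element subset $S$
of $A\setminus\{0\}$, choose $t_S\in\Op^{(1)}$ that maps $[h]$ bijectively onto $S$ and all other
elements to $0$. Define $g_S\in\Op^{(h)}$ by
\[
g_S(x_1,\dots,x_h)=
\begin{cases}
k-1,&\text{if }\{x_1,\dots,x_h\}=S,\\
0,&\text{otherwise}.
\end{cases}
\]
Since $t_S(0)=t_S(k-1)=0$, we have $t_S(g_{S'}(x))=0$ for all $x$. On the other hand,
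$g_{S'}(t_S(x_1),\dots,t_S(x_h))$ is nonzero for some $x$ if and only if $S'$ lies in the range
$S\cup\{0\}$ of $t_S$, that is, $S'=S$. Hence $t_S$ commutes with $g_{S'}$ if and only if
$S\ne S'$.

For a family $\mathcal S$ of such subsets, it follows that $t_S\in\{g_{S'}:S'\in\mathcal S\}^*$
if and only if $S\notin\mathcal S$. Different families therefore give different centralizing
monoids, and $N(k)\ge M(k)\ge2^{b(k)}$.
\end{example}

\section{Centralizing monoids}\label{sec:monoids}

For monoids, Example~\ref{ex:lower} gives the correct value of $\log M(k)$ up to a polynomial
factor.

\begin{theorem}\label{th:monoids}
For $k\ge3$,
\[
\frac{2^{k-1}}{k}\le\log M(k)\le3k^52^k.
\]
In particular, $\log\log M(k)=k+O(\log k)$.
\end{theorem}

A centralizing monoid is a subset of a set with $k^k$ elements, yet it can be described by
$2^{k+O(\log k)}$ bits. The reason is that the homomorphism condition splits into one condition
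for each output value. Once the range of a map and the preimage of that value are fixed, the
condition is governed by a single permutation group, and permutation groups have short
descriptions.

\begin{remark}
Closure under composition alone gives no comparable restriction. For large $k$, partition $A$
into $\{0\}$, $Y$ and $Z$ with $|Y|=\lfloor k/\log k\rfloor$. There are
$|Y|^{|Z|}=k^{(1-o(1))k}$ maps that send $Z$ into $Y$ and everything else to $0$. Any set of them
becomes a monoid when the identity and the constant map $0$ are added. Hence the double logarithm
of the number of submonoids of $\Op^{(1)}$ is $(1-o(1))k\log k$; see \citet{CGMP17} for sharper
constructions of this kind. By Theorem~\ref{th:monoids}, the proportion of these submonoids that
are centralizing tends to $0$.
\end{remark}

\section{Discussions}\label{sec:disc}

Theorem~\ref{th:clones} also measures how many generators a centralizer clone needs. If
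$F=F^{**}$, then $F=F_0^{**}$ for a set $F_0$ of at most $B(k)$ operations. In the other
direction, the $b(k)$ operations $g_S$ of Example~\ref{ex:lower} are independent, in the sense
that none lies in the double centralizer of the others. An independent set has no proper subset
with the same centralizer, so it has at most $B(k)$ elements. The largest independent set of
operations on $A$ therefore has size $2^{k^{1+o(1)}}$. Our asymptotic statements about $N(k)$
and $M(k)$ are unchanged if clones and monoids are counted up to a permutation of $A$, since this
alters the counts by a factor of at most $k!$.

Two questions remain. The first is the exact order of $\log\log N(k)$ between $k$ and $k\log k$.
In view of Theorem~\ref{th:monoids}, it is natural to ask whether $\log\log N(k)\sim k$. The
second is the least value of $\ell$ for which Theorem~\ref{th:local} holds. For $k\ge3$ it lies
between $k$ and $11k+8$, and we have not tried to optimize the constant.

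\appendix

\section{Proof of Theorem \ref{th:local}}\label{app:local}

\begin{proof}[Proof of Theorem \ref{th:local}]
The ``only if'' part is trivial. For the ``if'' part, suppose that $f$ and $g$ do not commute.
Choose a violation with $n$ distinct rows and $m$ distinct columns such that $n+m$ is as small as
possible. We have to show that $\min(n,m)\le\ell$. Assume to the contrary that $n,m\ge11k+9$.

The chosen violation has the form $Y^{\tau,\sigma}$ for an $n\times m$ matrix $Y$. Replace $f$ and
$g$ by $f_\tau$ and $g_\sigma$. Then $f$ is $n$-ary, $g$ is $m$-ary, and they do not commute. By
Remark~\ref{rem:minor} and the minimality of $n+m$,
\begin{equation}\label{eq:repeat}
L(Y)=R(Y)\quad\text{whenever $Y\in A^{n\times m}$ has two equal rows or two equal columns.}
\end{equation}

Order the integer $n\times m$ matrices lexicographically, reading the entries row by row. This is
a translation-invariant total order $\prec$. Let $X$ be the least violation.

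Since $g$ takes at most $k$ values, we can form disjoint pairs of row indices, with equal
$g$-values of the rows of $X$ in each pair, until at most $k$ indices are left. This gives at
least $\lceil(n-k)/2\rceil\ge p$ pairs, where $p=5k+5$. Fix $p$ of them and call them the
\emph{row pairs}. In the same way, fix $p$ disjoint \emph{column pairs}, with equal $f$-values of
the columns of $X$ in each pair. By \eqref{eq:repeat}, the two rows or columns in a pair are
different vectors. We say that row $i$ \emph{splits} the column pair $\{j,j'\}$ if
$X_{ij}\ne X_{ij'}$, and that column $j$ \emph{splits} the row pair $\{i,i'\}$ if
$X_{ij}\ne X_{i'j}$.

\medskip\noindent\emph{Step 1: moves.}
An \emph{$R$-move} consists of an integer matrix $\delta\prec0$ with $X+\delta\in A^{n\times m}$,
and a set $\Gamma\subseteq[n]\times[m]$ containing the support of $\delta$, such that
\[
R(Y+\delta)=R(Y)\quad\text{for all $Y\in A^{n\times m}$ that agree with $X$ on $\Gamma$.}
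\]
We call $\Gamma$ the \emph{guard} of the move. An \emph{$L$-move} is defined in the same way with
$L$ in place of $R$. An $R$-move and an $L$-move are \emph{compatible} if the support of each is
disjoint from the guard of the other.

We claim that there are no compatible moves. Suppose that an $R$-move $\delta$ and an $L$-move
$\varepsilon$ are compatible. The matrices $X+\delta$, $X+\varepsilon$ and $X+\delta+\varepsilon$
lie in $A^{n\times m}$ and precede $X$, so $L=R$ at each of them. Moreover, $X+\varepsilon$ agrees
with $X$ on the guard of $\delta$, and $X+\delta$ agrees with $X$ on the guard of $\varepsilon$.
Hence
\begin{align*}
L(X)&=L(X+\varepsilon)=R(X+\varepsilon)=R(X+\delta+\varepsilon)\\
&=L(X+\delta+\varepsilon)=L(X+\delta)=R(X+\delta)=R(X),
\end{align*}
which is impossible because $X$ is a violation.

\medskip\noindent\emph{Step 2: construction of moves.}
We show the following.
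\begin{itemize}
\item[(a)] For each column pair $\beta$, there is an $R$-move with guard $[n]\times\beta$ whose
support is contained in $\{i:i\text{ splits }\beta\}\times\beta$.
\item[(b)] If row $i$ splits $k+1$ column pairs with union $J$, then there is an $R$-move with
guard $(\{i\}\times[m])\cup([n]\times J)$ whose support is contained in $\{i\}\times J$.
\end{itemize}

For (a), look at the first row that splits $\beta$. Overwrite the column of $\beta$ that has the
larger entry in this row by the other column of $\beta$, and let $\delta$ be the resulting change.
Then $\delta\prec0$. If $Y$ agrees with $X$ on $[n]\times\beta$, adding $\delta$ preserves the
$f$-value of every column of $Y$, and hence preserves $R(Y)$.

For (b), write the pairs as $\{j_r,j'_r\}$, $r\in[k+1]$, with $X_{ij_r}>X_{ij'_r}$. For a matrix
$Y$ and $s\in[k+1]$, let $Y^{(s)}$ be obtained from $Y$ by overwriting column $j_r$ with column
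$j'_r$ for all $r\le s$. By the pigeonhole principle, there exist $1\le s<t\le k+1$ such that
\begin{equation}\label{eq:pigeon}
g\big(X^{(s)}_{i\bullet}\big)=g\big(X^{(t)}_{i\bullet}\big).
\end{equation}
Put $\delta_{ij_r}=X_{ij'_r}-X_{ij_r}<0$ for $s<r\le t$, and let all other entries of $\delta$ be
zero. Then $\delta\prec0$ and $X+\delta\in A^{n\times m}$.

Let $Y$ agree with $X$ on the stated guard, and put $Z=Y+\delta$. For $r\le s$, the columns $j_r$
and $j'_r$ of both $Y$ and $Z$ are those of $X$, and so they have equal $f$-values. Therefore
$R(Y)=R(Y^{(s)})$ and $R(Z)=R(Z^{(s)})$. Since $s\ge1$, each of $Y^{(s)}$ and $Z^{(s)}$ has two
equal columns, and \eqref{eq:repeat} gives
\[
R(Y)=L(Y^{(s)})\quad\text{and}\quad R(Z)=L(Z^{(s)}).
\]
The matrices $Y^{(s)}$ and $Z^{(s)}$ differ only in row $i$, where they equal
$X^{(s)}_{i\bullet}$ and $X^{(t)}_{i\bullet}$, respectively. By \eqref{eq:pigeon},
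$L(Y^{(s)})=L(Z^{(s)})$. This proves (b).

Exchanging the roles of rows and columns, the same arguments give the following.
\begin{itemize}
\item[(a$'$)] For each row pair $\alpha$, there is an $L$-move with guard $\alpha\times[m]$ whose
support is contained in $\alpha\times\{j:j\text{ splits }\alpha\}$.
\item[(b$'$)] If column $j$ splits $k+1$ row pairs with union $I$, then there is an $L$-move with
guard $([n]\times\{j\})\cup(I\times[m])$ whose support is contained in $I\times\{j\}$.
\end{itemize}

\medskip\noindent\emph{Step 3: finding compatible moves.}
Take a row pair $\alpha$ and a column pair $\beta$. If $X$ were constant on $\alpha\times\beta$,
then no row of $\alpha$ would split $\beta$ and no column of $\beta$ would split $\alpha$, so the
moves (a) and (a$'$) would be compatible. Hence
\begin{equation}\label{eq:block}
\text{$X$ is not constant on any block $\alpha\times\beta$.}
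\end{equation}

Next, suppose that some row $i$ splits at least $k+2$ column pairs and some column $j$ splits at
least $k+2$ row pairs. Choose $k+1$ of these column pairs not containing $j$, and $k+1$ of these
row pairs not containing $i$. The corresponding moves (b) and (b$'$) have $j\notin J$ and
$i\notin I$, so they are compatible, contrary to Step 1. The conclusions of Steps 1 and 2 are
symmetric in rows and columns. We may therefore assume that every row splits at most $k+1$ column
pairs.

Say that a row pair \emph{meets} a column pair $\beta$ if one of its two rows splits $\beta$. Each
of the $p$ row pairs meets at most $2k+2$ column pairs. On average, each of the $p$ column pairs
is thus met by at most $2k+2$ row pairs. Let $\beta$ and $\beta'$ be two distinct column pairs
that are met least often. At most $4k+4$ row pairs meet one of them, so at least $p-(4k+4)=k+1$
row pairs meet neither. Let $I$ be the union of $k+1$ such row pairs, and fix $j\in\beta'$.

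For each of these row pairs $\alpha$, both rows of the block $\alpha\times\beta'$ are constant. By
\eqref{eq:block}, the two constants differ, so column $j$ splits $\alpha$. Hence (b$'$) gives an
$L$-move with guard $([n]\times\{j\})\cup(I\times[m])$ and support in $I\times\{j\}$. No row in
$I$ splits $\beta$, so (a) gives an $R$-move with guard $[n]\times\beta$ and support in
$([n]\setminus I)\times\beta$. Since $j\notin\beta$, these two moves are compatible. This
contradicts Step 1 and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:clones}}\label{app:clones}

We need two auxiliary results. The first concerns operations of a fixed arity.

\begin{proposition}\label{prop:rank}
Let $r\ge1$. Every $H\subseteq\Op^{(r)}$ has a subset $H_0$ with $|H_0|\le2k^r$ and
$H_0^*\cap\Op^{(r)}=H^*\cap\Op^{(r)}$.
\end{proposition}

\begin{proof}
Give the matrices $X\in A^{r\times r}$ the distinct weights $w(X)=1,k,k^2,\dots$ in any order.
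Let $f,g\in\Op^{(r)}$. The values of $L$ and $R$ lie in $\{0,\dots,k-1\}$. By uniqueness of
base-$k$ expansions, $f$ and $g$ commute if and only if
\begin{equation}\label{eq:digits}
\sum_Xw(X)L(X)=\sum_Xw(X)R(X).
\end{equation}
For $z\in A^r$, let $u_g(z)$ be the total weight of the matrices whose rows have $g$-values
$z_1,\dots,z_r$. Let $v_f(z)$ be the total weight of the matrices whose columns have $f$-values
$z_1,\dots,z_r$. Then \eqref{eq:digits} reads
\[
\sum_{z\in A^r}f(z)u_g(z)-\sum_{z\in A^r}v_f(z)g(z)=0.
\]
This says that the vectors $\Phi(f)=(f,v_f)$ and $\Psi(g)=(u_g,-g)$ in $\mathbb Q^{2k^r}$ are
orthogonal. The first depends only on $f$ and the second only on $g$. It suffices to choose
$H_0\subseteq H$ such that the vectors $\Phi(f)$, $f\in H_0$, form a basis of the span of
$\Phi(H)$.
\end{proof}

The second result expresses commutation in terms of objects on $A^\ell$.

\begin{proposition}\label{prop:three}
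Two operations $f$ and $g$ commute if and only if the following hold.
\begin{enumerate}[(i)]
\item Every $\ell$-ary minor of $f$ commutes with every $\ell$-ary minor of $g$.
\item The kernel of every $\ell$-ary minor of $g$ is a congruence of $(A;f)^\ell$.
\item The kernel of every $\ell$-ary minor of $f$ is a congruence of $(A;g)^\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show the ``only if'' part. Remark~\ref{rem:minor} gives (i). It also shows that each
$\ell$-ary minor of $g$ commutes with $f$, that is, it is a homomorphism $(A;f)^\ell\to(A;f)$.
This gives (ii), and (iii) is symmetric.

For the ``if'' part, let $f$ be $n$-ary and let $g'$ be an $\ell$-ary minor of $g$. Consider $L$
and $R$ for the pair $f,g'$. Given $X\in A^{n\times\ell}$, replace each row by the first row of
$X$ with the same $g'$-value, and call the result $X'$. Then $L(X)=L(X')$. The tuple
$(f(X_{\bullet j}))_{j\in[\ell]}$ is obtained by applying $f$ coordinatewise to the rows of $X$,
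so (ii) gives $R(X)=R(X')$. The matrix $X'$ has at most $k\le\ell$ distinct rows, so (i) and
Remark~\ref{rem:minor} give $L(X')=R(X')$. Hence $f$ commutes with every $\ell$-ary minor of $g$.
In the same way, (i) and (iii) show that $g$ commutes with every $\ell$-ary minor of $f$. By
Remark~\ref{rem:minor} and Theorem~\ref{th:local}, $f$ and $g$ commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clones}]
The lower bound was shown in Example~\ref{ex:lower}. For the upper bound, put $V=A^\ell$ and
$q=|V|=k^\ell$, so that $B(k)=3q^4$. For a family $\mathcal E$ of equivalence relations on $V$,
define
\[
Q(\mathcal E)=\{(a,b,c,d)\in V^4:\text{ for all }\theta\in\mathcal E,\
(a,b)\in\theta\text{ implies }(c,d)\in\theta\}.
\]
Let $\mathbf V$ be an algebra on $V$, and let $\Con\mathbf V$ be its set of congruences. A basic
translation of $\mathbf V$ is a unary map obtained from one of its operations by fixing all
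arguments but one. Let $T(\mathbf V)$ be the set of quadruples $(a,b,t(a),t(b))$, where $a,b\in V$
and $t$ is a basic translation. An equivalence relation is a congruence if and only if all basic
translations preserve it, as is seen by changing one argument at a time. Thus
\begin{equation}\label{eq:T}
\mathcal E\subseteq\Con\mathbf V\iff T(\mathbf V)\subseteq Q(\mathcal E).
\end{equation}
For an equivalence relation $\theta$ on $V$, we also have
\begin{equation}\label{eq:Q}
\theta\in\Con\mathbf V\iff Q(\Con\mathbf V)\subseteq Q(\{\theta\}).
\end{equation}
The forward implication is immediate. For the converse, \eqref{eq:T} gives
$T(\mathbf V)\subseteq Q(\Con\mathbf V)\subseteq Q(\{\theta\})$, and a second application of
\eqref{eq:T} gives $\theta\in\Con\mathbf V$.

For $F\subseteq\Op$, let $F_\ell$ be the set of $\ell$-ary minors of members of $F$, and put
\begin{gather*}
P(F)=(F_\ell)^*\cap\Op^{(\ell)},\\
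Q_1(F)=Q\big(\Con((A;F)^\ell)\big),\qquad
Q_2(F)=Q\big(\{\ker f':f'\in F_\ell\}\big).
\end{gather*}
By Proposition~\ref{prop:three}, \eqref{eq:T} and \eqref{eq:Q}, an operation $g$ belongs to $F^*$
if and only if
\begin{enumerate}[(i)]
\item every $\ell$-ary minor of $g$ belongs to $P(F)$;
\item $Q_1(F)\subseteq Q(\{\ker g'\})$ for every $\ell$-ary minor $g'$ of $g$;
\item $T((A;g)^\ell)\subseteq Q_2(F)$.
\end{enumerate}
Hence $F^*$ is determined by the triple $(P(F),Q_1(F),Q_2(F))$. There are $k^q$ operations of
arity $\ell$. By Proposition~\ref{prop:rank}, the number of possible sets $P(F)$ is at most
\[
(k^q+1)^{2q}\le2^{2kq^2}\le2^{q^4}.
\]
Each of $Q_1(F)$ and $Q_2(F)$ is a subset of $V^4$. Consequently $N(k)\le2^{3q^4}=2^{B(k)}$.

It remains to find $F_0$. By Proposition~\ref{prop:rank} applied to $F_\ell$, there is
$F_0\subseteq F$ with $|F_0|\le2q$ and $P(F_0)=P(F)$. When $F_0$ is enlarged within $F$, this
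equality persists, $Q_1(F_0)$ can only grow, and $Q_2(F_0)$ can only shrink.

If $Q_1(F_0)\ne Q_1(F)$, then some congruence of $(A;F_0)^\ell$ is not preserved by some $f\in F$.
By \eqref{eq:Q}, adding $f$ to $F_0$ strictly enlarges $Q_1(F_0)$. If $Q_2(F_0)\ne Q_2(F)$, then
adding a suitable $f\in F$ strictly reduces $Q_2(F_0)$, because
$Q_2(F)=\bigcap_{f\in F}Q_2(\{f\})$. After at most $2q^4$ additions, $F_0$ and $F$ have the same
triple. Then $F_0^*=F^*$ and $|F_0|\le2q+2q^4\le B(k)$.
\end{proof}

\section{Proof of Theorem \ref{th:monoids}}\label{app:monoids}

A map $t:\mathbb D\to\mathbb D'$ between relational structures of the same signature is called
\emph{strong} if it is surjective and, for each relation symbol, a tuple satisfies the relation in
$\mathbb D$ if and only if its image satisfies the relation in $\mathbb D'$. For elements $a,b$ of
$\mathbb D$, write $a\approx b$ if changing one entry of a tuple from $a$ to $b$ never affects its
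membership in any relation. This is an equivalence relation. By changing one entry at a time, we
see that membership depends only on the classes of the entries. Hence there is a quotient
structure $\mathbb D/{\approx}$, and the quotient map is strong. This reduction is standard in
logic without equality (see, e.g., \citealp{CDJ96}). We need only the following fact.

\begin{proposition}\label{prop:strong}
A strong map $t:\mathbb D\to\mathbb D'$ induces an isomorphism from $\mathbb D/{\approx}$ to
$\mathbb D'/{\approx}$.
\end{proposition}

\begin{proof}
Every tuple of $\mathbb D'$ is the image of a tuple of $\mathbb D$, and $t$ preserves and reflects
all relations. Hence $a\approx b$ if and only if $t(a)\approx t(b)$. The induced map is therefore
a well-defined bijection, and it preserves and reflects all relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:monoids}]
The lower bound was shown in Example~\ref{ex:lower}. For the upper bound, fix $F\subseteq\Op$, and
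let $m_g$ be the arity of $g\in F$. For $E\subseteq A$, nonempty $S\subseteq A$ and $c\in A$,
define the relational structures
\[
\mathbb A_E=\big(A;(g^{-1}(E))_{g\in F}\big)
\quad\text{and}\quad
\mathbb B_{S,c}=\big(S;(g^{-1}(c)\cap S^{m_g})_{g\in F}\big).
\]
They have a common signature. They form a list of length $r\le(k+1)2^k$, whose index set and
universes do not depend on $F$.

A map $t:A\to A$ commutes with $g$ if and only if, for all $c\in A$ and $x\in A^{m_g}$,
\[
g(x)\in t^{-1}(c)\iff g(t(x_1),\dots,t(x_{m_g}))=c.
\]
Therefore
\begin{equation}\label{eq:endo}
t\in F^*\iff t:\mathbb A_{t^{-1}(c)}\to\mathbb B_{t(A),c}\text{ is strong for every }c\in A.
\end{equation}
It suffices to give a short description of all strong maps between structures in the list.

For each isomorphism type among the quotients $\mathbb D/{\approx}$ of structures in the list,
choose one representative whose universe is a subset of $A$. Number the representatives by
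distinct elements of $[r]$. For each $\mathbb D$ in the list, let $\mathbb U_{\mathbb D}$ be its
representative, and let $\pi_{\mathbb D}:\mathbb D\to\mathbb U_{\mathbb D}$ be the quotient map
followed by an isomorphism. A surjection $t:\mathbb D\to\mathbb D'$ is strong if and only if
\begin{equation}\label{eq:coset}
\mathbb U_{\mathbb D}=\mathbb U_{\mathbb D'}
\quad\text{and}\quad
\pi_{\mathbb D'}\circ t=\gamma\circ\pi_{\mathbb D}
\ \text{ for some }\gamma\in\Aut(\mathbb U_{\mathbb D}).
\end{equation}
The ``only if'' part is Proposition~\ref{prop:strong}. The ``if'' part holds because
$\pi_{\mathbb D}$, $\pi_{\mathbb D'}$ and $\gamma$ preserve and reflect all relations.

By \eqref{eq:endo} and \eqref{eq:coset}, the monoid $F^*\cap\Op^{(1)}$ is determined by recording
three items for each $\mathbb D$ in the list: the number of $\mathbb U_{\mathbb D}$, the map
$\pi_{\mathbb D}$, and the permutation group $\Aut(\mathbb U_{\mathbb D})$ on the range of
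$\pi_{\mathbb D}$. The relations themselves need not be recorded.

There are at most $r\le2^{k^2}$ choices for the first item and at most $k^k\le2^{k^2}$ for the
second. By Lagrange's theorem, a permutation group on at most $k$ points is generated by at most
$\log k!\le k^2$ elements. Given the second item, there are thus at most $(k!)^{k^2}\le2^{k^4}$
choices for the third. We conclude that
\[
\log M(k)\le(k+1)2^k(k^4+2k^2)\le3k^52^k.\qedhere
\]
\end{proof}

\end{document}
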